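\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Gowers dichotomy in F-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove directly that every infinite-dimensional F-space contains an unconditional basic sequence or a hereditarily indecomposable subspace. The proof uses no games, no descriptive set theory and no previous results on the existence of basic sequences.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the Gowers dichotomy for F-spaces, that is, for real or complex complete metrizable topological vector spaces. Two closed subspaces $U,V$ of an F-space are {\it separated} if $U\cap V=\{0\}$ and the projection $u+v\mapsto u$ is continuous on $U+V$. (By the closed graph theorem, one may require instead of continuity that $U+V$ be closed.) An infinite-dimensional F-space is {\it hereditarily indecomposable} (HI) if it has no separated pair of infinite-dimensional closed subspaces. The following theorem is due to Gowers \cite{G96} for Banach spaces. The general case is the main result of Androulakis, Dilworth and Kalton \cite{ADK}.

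\begin{Thm}[{\cite[Theorem 5.7]{ADK}}]\label{dichotomy}
Every infinite-dimensional F-space contains either an unconditional basic sequence or an infinite-dimensional closed HI subspace.
\end{Thm}

The proof in \cite{ADK} has two parts. For a space with a regular basis, it combines a Ramsey theorem for analytic sets of block bases, extending that of \cite{G02}, with a perturbation argument which replaces separated subspaces by block subspaces. Since an F-space need not contain a basic sequence \cite{K95}, a second argument is required. This uses ultrafilters of subspaces and Kalton's theorem \cite{K74} that a non-minimal F-space contains a basic sequence.

Rosendal \cite{R} has since simplified the proof of Gowers's Ramsey theorem (see also \cite{KT}), but this concerns only the first of these ingredients. For Banach spaces there are direct proofs of the dichotomy by Maurey \cite{M} and by Figiel, Frankiewicz, Komorowski and Ryll-Nardzewski \cite{FFKR1,FFKR2}; see also \cite{P} and \cite{FK}. We know of no earlier direct proof for F-spaces.

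Our argument is closest to Maurey's. From it we take the plan of testing a pair of vectors $(x,y)$ by means of the cosets $(x+U)\times(y+V)$, stabilizing the test by diagonalization, and then extending the pair in either coordinate. We make three changes. First, we test open sets of pairs, so that the induction can be carried out on compact sets without any perturbations or error terms. Second, since an F-norm is not homogeneous, we replace the unconditionality constant by one condition for each scale $1/k$, and impose the $k$th condition only from the $k$th vector onwards. Third, we use the condition for $k=1$ to bound the coefficients. The resulting sequence is then automatically basic, and spaces without basic sequences need no separate treatment. The Ramsey theorem of \cite{ADK} is neither used nor reproved.

In \S\ref{basic} we record a criterion for a sequence to be unconditional and dispose of a degenerate case. The combinatorial argument is in \S\ref{pairs}, and Theorem \ref{dichotomy} is deduced in \S\ref{proof}.

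\section{Unconditional basic sequences}\label{basic}

We use three textbook facts \cite[Chapter 1]{Ru}. The topology of an F-space $X$ is given by an {\it F-norm} $\rho$; thus $\rho(x-y)$ is a compatible metric and $\rho(tx)\le\rho(x)$ for $|t|\le1$. A linear functional on a topological vector space is continuous if its kernel is not dense. The sum of a closed subspace and a finite-dimensional subspace is closed.

Square brackets denote closed linear span. A sequence $(e_n)_{n=1}^\infty$ is an {\it unconditional basic sequence} if each $x\in[e_n]_{n\ge1}$ has a unique expansion $x=\sum a_ne_n$ and this series converges unconditionally. For a linearly independent sequence $(e_n)$ we put $E_k=\operatorname{span}\{e_n:n\ge k\}$. On $E_1$ we have the coefficient functionals $e_n^*$ and the projections
$$P_Ax=\sum_{n\in A}e_n^*(x)e_n,\qquad A\subset\mathbb N.$$

\begin{Lem}\label{criterion}
Suppose that
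\begin{enumerate}
\item[(i)] $e_n\notin[e_m]_{m>n}$ for every $n$ (so that $(e_n)$ is linearly independent);
\item[(ii)] for each $\epsilon>0$ there are $k\in\mathbb N$ and $\delta>0$ such that $\rho(P_Ax)\le\epsilon$ whenever $A\subset\mathbb N$, $x\in E_k$ and $\rho(x)\le\delta$.
\end{enumerate}
Then $(e_n)$ is an unconditional basic sequence.
\end{Lem}

\begin{proof}
Let $Q_nx=x-\sum_{j<n}e_j^*(x)e_j$ for $x\in E_1$. The restriction of $e_n^*$ to $E_n$ is continuous, since by (i) its kernel $E_{n+1}$ is not dense in $E_n$. As $e_n^*=e_n^*\circ Q_n$, induction shows that every $Q_n$ and every $e_n^*$ is continuous on $E_1$. Given $\epsilon>0$, take $k$ as in (ii). For all $x\in E_1$ close enough to $0$, and all $A$,
$$\rho(P_Ax)\le\sum_{n<k}\rho(e_n^*(x)e_n)+\rho(P_AQ_kx)\le2\epsilon.$$
So the $P_A$ are equicontinuous on $E_1$.

Extend the $e_n^*$ continuously to $[e_n]_{n\ge1}$. The corresponding extensions of the $P_A$, for $A$ finite, are still equicontinuous. Along the finite sets $A$, directed by inclusion, we have $P_Ax\to x$ for $x\in E_1$, and hence for all $x\in[e_n]_{n\ge1}$. This says that $x=\sum e_n^*(x)e_n$ unconditionally. The expansion is unique because the $e_n^*$ are continuous.
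\end{proof}

The next lemma goes back to Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR}; compare \cite[Proposition 5.1]{ADK}. A {\it line} is a one-dimensional subspace.

\begin{Lem}\label{lines}
If every neighborhood of $0$ in $X$ contains a line, then $X$ contains an unconditional basic sequence.
\end{Lem}

\begin{proof}
Put $\ell(x)=\sup_t\rho(tx)$, the supremum being over all scalars. Choose non-zero vectors $e_n$ with $\ell(e_1)\le1$ and $\ell(e_{n+1})\le\ell(e_n)/3$. Then
$$\rho(x)\le\sum_{m>n}\ell(e_m)\le\tfrac12\ell(e_n),\qquad x\in[e_m]_{m>n}.$$
Some multiple of $e_n$ violates this bound, which gives (i) of Lemma \ref{criterion}. Since $\ell(e_n)\to0$, the bound also gives (ii), with any $\delta$.
\end{proof}

\section{Open sets of pairs}\label{pairs}

In this section $X$ is a separable infinite-dimensional F-space. For a closed subspace $W$ of $X$, let $\mathcal S(W)$ be the set of infinite-dimensional closed subspaces of $W$. Fix a countable base $\mathcal O$ of open sets for $X\times X$, and a countable family $\mathcal D$ of subsets of $X\times X$. The members of $\mathcal D$ are the sets of pairs that we wish to avoid.

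We say that $W\in\mathcal S(X)$ {\it shields} $O\in\mathcal O$ from $D\in\mathcal D$ if there are $U,V\in\mathcal S(W)$ with
$$\bigl(O+(U\times V)\bigr)\cap D=\emptyset.$$

\begin{Lem}\label{stable}
There is $Z\in\mathcal S(X)$ such that, whenever $Z$ shields $O\in\mathcal O$ from $D\in\mathcal D$, so does every $W\in\mathcal S(Z)$.
\end{Lem}

\begin{proof}
List $\mathcal O\times\mathcal D$ as $(O_n,D_n)_{n=1}^\infty$ and put $Z_0=X$. If some member of $\mathcal S(Z_{n-1})$ fails to shield $O_n$ from $D_n$, let $Z_n$ be such a member. Otherwise let $Z_n=Z_{n-1}$. Pick linearly independent vectors $z_n\in Z_n$ and let $Z=[z_n]_{n\ge1}$. For each $n\ge0$, $Z$ lies in the closed subspace $Z_n+\operatorname{span}\{z_1,\ldots,z_n\}$. Hence $U\cap Z_n$ is infinite-dimensional for every $U\in\mathcal S(Z)$.

Suppose that $Z$ shields $O_n$ from $D_n$ by means of $U,V$. Then $Z_n$ does so by means of $U\cap Z_n$ and $V\cap Z_n$. By the choice of $Z_n$, every member of $\mathcal S(Z_{n-1})$ shields $O_n$ from $D_n$. For $W\in\mathcal S(Z)$ this applies to $W\cap Z_{n-1}$, and so $W$ shields $O_n$ from $D_n$ too.
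\end{proof}

Fix such a $Z$. For $D\in\mathcal D$, let $G(D)$ be the union of those $O\in\mathcal O$ which $Z$ shields from $D$. Clearly $G(D)\cap D=\emptyset$. Moreover, for any open set $O\subset X\times X$ and any $U,V\in\mathcal S(Z)$,
\begin{equation}\label{invariant}
\bigl(O+(U\times V)\bigr)\cap D=\emptyset\quad\Longrightarrow\quad O+(U\times V)\subset G(D).
\end{equation}
Indeed, $O+(U\times V)$ is open and invariant under translation by $U\times V$, so each of its basic open subsets is shielded from $D$ by means of the same $U$ and $V$.

\begin{Lem}\label{step}
Let $D\in\mathcal D$ and let $K\subset G(D)$ be compact. Every $Y\in\mathcal S(Z)$ has a subspace $W\in\mathcal S(Y)$ such that
$$K+(W\times\{0\})\subset G(D)\qquad\text{and}\qquad K+(\{0\}\times W)\subset G(D).$$
\end{Lem}

\begin{proof}
Cover $K$ by finitely many sets $O\in\mathcal O$ which $Z$ shields from $D$. The required inclusions persist when $W$ is made smaller, so we may treat these sets one after another. Thus it suffices to prove the statement with one such $O$ in place of $K$.

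By Lemma \ref{stable}, $Y$ shields $O$ from $D$, so \eqref{invariant} gives $U\in\mathcal S(Y)$ with $O+(U\times\{0\})\subset G(D)$. Likewise $U$ shields $O$ from $D$, so \eqref{invariant} gives $W\in\mathcal S(U)$ with $O+(\{0\}\times W)\subset G(D)$. This $W$ satisfies both inclusions.
\end{proof}

\begin{Prop}\label{selection}
Let $(D_k)_{k=1}^\infty$ be a sequence in $\mathcal D$ with $(0,0)\in G(D_k)$ for all $k$, and let $S\subset X$ meet every member of $\mathcal S(Z)$. Then there is a sequence $(e_n)_{n=1}^\infty$ in $S$ such that, for every $k$,
$$\Bigl(\sum_{j\in A}a_je_j,\ \sum_{j\in B}a_je_j\Bigr)\notin D_k$$
whenever $A,B$ are disjoint finite subsets of $\{k,k+1,\ldots\}$ and all $|a_j|\le1$.
\end{Prop}

\begin{proof}
Once $e_1,\ldots,e_{n-1}$ have been chosen, let $K_{k,n}$, for $k\le n$, be the set of pairs of the above form with $A,B\subset\{k,\ldots,n-1\}$. It is compact, being a finite union of continuous images of compact sets of coefficients. We arrange inductively that
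$$K_{k,n}\subset G(D_k),\qquad 1\le k\le n.$$
This is automatic when $k=n$, since $K_{n,n}=\{(0,0)\}$; in particular it holds for $n=1$. Suppose it holds for $n$. Applying Lemma \ref{step} successively for $k=1,\ldots,n$, we find a single $W\in\mathcal S(Z)$ with
$$\bigl(K_{k,n}+(W\times\{0\})\bigr)\cup\bigl(K_{k,n}+(\{0\}\times W)\bigr)\subset G(D_k),\qquad 1\le k\le n.$$
Choose any $e_n\in W\cap S$. The left-hand side then contains $K_{k,n+1}$, which completes the induction. The conclusion follows since $G(D_k)\cap D_k=\emptyset$.
\end{proof}

\section{The dichotomy}\label{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Let $X$ be an infinite-dimensional F-space with no HI subspace. Passing to a subspace, we may assume that $X$ is separable. By Lemma \ref{lines} we may also assume that some neighborhood of $0$ contains no line. After multiplying $\rho$ by a constant, the set $S=\{x:\rho(x)\ge1\}$ therefore meets every non-zero subspace.

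Let $\mathcal D$ consist of the sets
$$D_{k,m}=\{(x,y):\ \rho(x)\ge1/k,\ \rho(x+y)\le1/m\},\qquad k,m\in\mathbb N,$$
and let $Z$ be given by Lemma \ref{stable}. Since $Z$ is not HI, there is a separated pair $U,V\in\mathcal S(Z)$.

We claim that for each $k$ there is $m(k)$ with $(0,0)\in G(D_{k,m(k)})$. Suppose this fails for some $k$. Apply \eqref{invariant} with $D=D_{k,m}$ and $O=\{(x,y):\rho(x),\rho(y)<1/m\}$. We obtain $x_m\to0$, $y_m\to0$, $u_m\in U$ and $v_m\in V$ such that
$$(x_m+u_m,\ y_m+v_m)\in D_{k,m},\qquad m=1,2,\ldots.$$
Then $u_m+v_m\to0$, and so $u_m\to0$ because $U$ and $V$ are separated. This contradicts $\rho(x_m+u_m)\ge1/k$ and proves the claim.

Put $\delta_k=1/m(k)$ and apply Proposition \ref{selection} with $D_k=D_{k,m(k)}$. We get vectors $e_n$ with $\rho(e_n)\ge1$ such that, for every $k$, every finitely supported scalar sequence $(a_n)_{n\ge k}$ and every $A\subset\{k,k+1,\ldots\}$,
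\begin{equation}\label{tail}
\max_n|a_n|\le1,\quad\rho\Bigl(\sum_{n\ge k}a_ne_n\Bigr)\le\delta_k\quad\Longrightarrow\quad\rho\Bigl(\sum_{n\in A}a_ne_n\Bigr)<\frac1k.
\end{equation}
It follows that, for every finitely supported $(a_n)_{n\ge1}$,
\begin{equation}\label{coefficients}
\rho\Bigl(\sum_{n\ge1}a_ne_n\Bigr)\le\delta_1\quad\Longrightarrow\quad\max_n|a_n|<1.
\end{equation}
For suppose that a coefficient $a_j$ of largest modulus has $|a_j|\ge1$. Dividing the sum by $a_j$ does not increase its F-norm. So \eqref{tail}, applied to $(a_n/a_j)$ with $k=1$ and $A=\{j\}$, gives $\rho(e_j)<1$, which is false.

By \eqref{coefficients}, each $e_n$ is at distance at least $\delta_1$ from the span of the other vectors, so (i) of Lemma \ref{criterion} holds. By \eqref{coefficients} and \eqref{tail}, (ii) holds with any $k\ge1/\epsilon$ and $\delta=\min(\delta_1,\delta_k)$. Hence $(e_n)$ is an unconditional basic sequence.
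\end{proof}

{\it Remarks.} (1) In a Banach or quasi-Banach space Lemma \ref{lines} is not needed, and only the scale $k=1$ has to be considered. By homogeneity, \eqref{tail} for $k=1$ and \eqref{coefficients} already bound the projections $P_A$ uniformly.

(2) Completeness was used only to compare the two definitions of a separated pair. If separation is defined by continuity of the projection, the same proof gives Theorem \ref{dichotomy} for every infinite-dimensional metrizable topological vector space.

\end{document}
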